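\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathscr A}
\newcommand{\T}{\mathscr T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\XX}{\boldsymbol X}
\newcommand{\ZZ}{\boldsymbol Z}
\newcommand{\sfP}{\mathsf P}
\newcommand{\J}{\mathsf J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the well posedness of Lagrangian flows\\ and continuity equations in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
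We give a short proof of the theorem of Ambrosio and Trevisan that a Sobolev vector field on a metric measure space has a unique regular Lagrangian flow, together with the underlying existence and uniqueness theorems for the continuity equation. There are two tools. A Hahn--Banach lemma produces solutions below a given barrier, and replaces both vanishing viscosity and the superposition principle. Regularization by the resolvent reduces the commutator estimate to an algebraic identity.
\end{abstract}

\section{Introduction}

DiPerna and Lions \cite{DL} showed that a Sobolev vector field in $\R^n$ with bounded divergence has an essentially unique flow, and Ambrosio \cite{A} recast their theory in terms of regular Lagrangian flows and the continuity equation
\begin{equation}\label{eq:CE}
\frac{d}{dt}u_t+\dv(u_t\bb_t)=0 .
\end{equation}
Ambrosio and Trevisan \cite{AT} carried it over to spaces with no coordinates, where the only differential structure is a Dirichlet form and vector fields are derivations. Their main theorem says that a time-dependent derivation, with suitable bounds on its divergence and symmetric derivative, has exactly one flow of bounded compression.

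Their proof has three stages. Existence for \eqref{eq:CE} is obtained by vanishing viscosity. Uniqueness comes from a commutator estimate, proved by interpolation along the heat semigroup and using its analyticity in $L^p$. The flow is then built from a superposition principle in $\R^\infty$ and a non-splitting argument. The later accounts known to us keep this scheme: see \cite{AT2} and \cite[Proposition~5.19]{G}, and, in Euclidean spaces, \cite[\S2.2]{BCDJ} for the commutator and \cite{ABRV} for the Lagrangian stage.

In this paper we replace each stage by a shorter argument. Theorems~\ref{thm:ex}, \ref{thm:un} and~\ref{thm:flow} contain Theorems 4.3, 5.4 and 8.3 of \cite{AT} respectively (see Remark~\ref{rem:mass} for a hypothesis left implicit in the last one). Together they give the main result, Theorem~\ref{thm:main}. The superposition principle is neither used nor reproved. From \cite{AT} we take only definitions, recalled in Sections~\ref{sec:setup} and~\ref{sec:der} and where they are first needed. The argument has a Eulerian and a Lagrangian part.

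\smallskip\noindent{\bf Part 1.}
In Section~\ref{sec:ex} we prove that if $\rho\ge0$ is a supersolution of \eqref{eq:CE}, then every integrable datum $0\le\bar u\le\rho_0$ starts a solution with $0\le u\le\rho$. Barriers that are constant in space give the existence theorem. The proof is one application of the Hahn--Banach theorem. Deducing existence from an inequality for the adjoint operator is classical: the lemma of J.-L.~Lions used in \cite{AT} is a Hilbertian instance, and nonnegative solutions are obtained by duality in Echeverr\'ia's theorem \cite{E}.

In Section~\ref{sec:un} we regularize with $\J_\eps=(I-\eps\Delta)^{-1}$ instead of the heat semigroup. If $U=\J_\eps u$, $F=\J_\eps f$ and $\dv\bb=0$, substituting $u=U-\eps\Delta U$ and $f=F-\eps\Delta F$ gives
\[
\int\bigl[u\,\bb(F)+f\,\bb(U)\bigr]\dm=2\eps\int D^{sym}\bb(U,F)\dm ,
\]
by the very definition of $D^{sym}\bb$. The commutator estimate can be read off, with no interpolation and no analyticity. This is the weak form of $[\bb,\J_\eps]=\eps\J_\eps[\bb,\Delta]\J_\eps$, a device familiar from the commutator theorems for self-adjointness of Glimm--Jaffe and Nelson (see \cite{FL,R}). We conclude by renormalization, as in \cite{DL,AT}. The cut-off functions and the bound on $\dv\bb^-$ used at this point in \cite{AT} turn out to be unnecessary.

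\smallskip\noindent{\bf Part 2.}
In Section~\ref{sec:flow} we use the barrier lemma again, backward in time and with a solution as the barrier. It lets us trace back the mass that lies in a given set at time $t$. Under uniqueness, this forces the adjoint of the solution operator to map characteristic functions to characteristic functions. That operator is therefore composition with a map, and this map is the flow. Recovering the flow from the solution operator goes back to \cite{DL}, where the key property comes from renormalization. Here it needs only well posedness for nonnegative solutions, and no measures on paths appear.

\section{Notation and abstract setup}\label{sec:setup}

Let $(X,\tau)$ be a Polish space with a $\sigma$-finite Borel measure $\mm$, and write $L^p=L^p(\mm)$. We are given a symmetric, strongly local Dirichlet form $\mathcal E(f,g)=\int\Gamma(f,g)\dm$ with carr\'e du champ $\Gamma$, dense domain $\V\subset L^2$, generator $\Delta$ and semigroup $\sfP_t$. Put $|Df|=\sqrt{\Gamma(f,f)}$. We use the following standard facts \cite[Chapter~I]{BH}.
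\begin{itemize}
\item $\sfP_t$ is self-adjoint in $L^2$, satisfies $\mathcal E(\sfP_tf,\sfP_tf)\le\|f\|_2^2/t$, and is a strongly continuous contraction semigroup in $L^p$ for $1\le p<\infty$.
\item If $f=(f_1,\dots,f_n)\in\V^n$ and $\Phi\in C^1(\R^n)$ is Lipschitz with $\Phi(0)=0$, then $\Phi(f)\in\V$ and
\begin{equation}\label{eq:Gchain}
|D\Phi(f)|\le\sum_i|\partial_i\Phi(f)|\,|Df_i| .
\end{equation}
\end{itemize}
For $1<p<\infty$ set
\[
H_p=L^p\cap L^2,\qquad \|f\|_{(p)}=\max\{\|f\|_p,\|f\|_2\},\qquad \V_p=\{f\in\V:\ f,|Df|\in H_p\},
\]
with norm $\|f\|_{(p)}+\|Df\|_{(p)}$ on $\V_p$.

As in \cite[\S2.3 and Remark~4.1]{AT}, we fix an algebra $\A$ of test functions, dense in $\V$. It is stable under $(f_1,\dots,f_n)\mapsto\Phi(f_1,\dots,f_n)$ for $\Phi\in C^1(\R^n)$ with $\Phi(0)=0$, and satisfies
\[
f,\ |Df|\in L^1\cap L^\infty\qquad\text{for all }f\in\A .
\]
Time runs in $[0,T]$, and $L^1_t(L^p_x)$ and similar symbols denote the usual mixed spaces.

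\section{Derivations}\label{sec:der}

\begin{definition}[Derivation]
A derivation is a linear map $\bb$ from $\A$ to the classes of $\mm$-a.e.\ finite Borel functions such that, for some such function $|\bb|$,
\begin{equation}\label{eq:der}
|\bb(f)|\le|\bb|\,|Df|\qquad\mm\text{-a.e., for all }f\in\A .
\end{equation}
\end{definition}

By density, $\bb$ extends uniquely to a linear map on $\V$ satisfying \eqref{eq:der}. The chain rule is automatic, as was observed by Gigli (see \cite[\S3]{AT}). Indeed, for $f$ and $\Phi$ as in \eqref{eq:Gchain} and $c\in\mathbb Q^n$, applying \eqref{eq:der} to $\Phi(f)-c\cdot f$ gives
\[
\Bigl|\bb(\Phi(f))-\sum_ic_i\bb(f_i)\Bigr|\le|\bb|\sum_i|\partial_i\Phi(f)-c_i|\,|Df_i|\qquad\mm\text{-a.e.}
\]
Letting $c\to\nabla\Phi(f(x))$ at a.e.\ $x$, we get $\bb(\Phi(f))=\sum_i\partial_i\Phi(f)\bb(f_i)$. In particular the Leibniz rule holds on $\A$.

If $|\bb|\in L^1+L^\infty$, then $\bb(f)\in L^1$ for $f\in\A$. The divergence, when it exists, is the function $\dv\bb$ such that $\int\bb(f)\dm=-\int f\dv\bb\dm$ for all $f\in\A$.

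From now on $(\bb_t)$ is a family of derivations for which $\bb_t(f)(x)$ and $|\bb_t|(x)$ are Borel in $(t,x)$, and
\begin{equation}\label{eq:basic}
|\bb|\in L^1_t(L^1_x+L^\infty_x).
\end{equation}
We write $\dv\bb^-\in L^1_t(L^\infty_x)$ if there is $0\le\lambda\in L^1(0,T)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:lambda}
\int\bb_t(f)\dm\le\lambda(t)\int f\dm\qquad\text{for all nonnegative }f\in\A .
\end{equation}

\section{Existence of solutions to the continuity equation}\label{sec:ex}

\begin{definition}[Solutions]
A solution of \eqref{eq:CE} is a bounded map $[0,T]\ni t\mapsto u_t\in L^2$ such that, for all $f\in\A$, $u\,\bb(f)$ is integrable on $(0,T)\times X$ and
\begin{equation}\label{eq:weak}
\int fu_t\dm-\int fu_0\dm=\int_0^t\!\int u_\sigma\,\bb_\sigma(f)\dm\,d\sigma\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

Since $\A$ is dense in $L^2$, solutions are weakly continuous in $L^2$.

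\begin{remark}[Distributional formulation]\label{rem:rep}
In \cite{AT} one asks that $u\in L^\infty_t(L^2_x)$ satisfy
\begin{equation}\label{eq:distr}
-\int_0^T\!\!\int u\,[\psi'f+\psi\,\bb(f)]\dm\,dt=\psi(0)\int f\bar u\dm
\end{equation}
for $f\in\A$ and smooth $\psi(t)$ with $\psi(T)=0$. This is the same notion. For each $f$, \eqref{eq:distr} gives \eqref{eq:weak} for a.e.\ $t$, with $\bar u$ in place of $u_0$. So for every $t$ the averages of $u$ over $(t-\delta,t+\delta)\cap(0,T)$, which are bounded in $L^2$, converge weakly as $\delta\downarrow0$. The limits satisfy \eqref{eq:weak}, start from $\bar u$, and equal $u_t$ for a.e.\ $t$.
\end{remark}

Conservation of mass requires a sequence $(f_n)\subset\A$ with
\begin{equation}\label{eq:cutoff}
0\le f_n\uparrow1\quad\mm\text{-a.e.},\qquad |Df_n|\rightharpoonup0\quad\text{weakly-$*$ in }L^\infty .
\end{equation}

\begin{theorem}[Existence]\label{thm:ex}
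Let $p\in[2,\infty]$, $|\bb|\in L^1_t(L^{p'}_x+L^\infty_x)$ and $\dv\bb^-\in L^1_t(L^\infty_x)$, and put $K=\exp\int_0^T\lambda\,dt$. Every $\bar u\in L^1\cap L^p$ is the initial value of a solution $u\in L^\infty_t(L^1_x\cap L^p_x)$, which is nonnegative if $\bar u$ is, and satisfies $\|u_t\|_\infty\le K\|\bar u\|_\infty$ if $p=\infty$. If \eqref{eq:cutoff} holds, then $\int u_t\dm=\int\bar u\dm$ for all $t$.
\end{theorem}

\subsection{Solutions below a barrier}

\begin{lemma}[Barrier lemma]\label{lem:barrier}
Assume \eqref{eq:basic}, and let $\rho$ be either
\begin{itemize}
\item[(a)] a bounded nonnegative solution, or
\item[(b)] $\rho_t=c\exp\int_0^t\lambda\,d\sigma$, with $c\ge0$ constant and $\lambda$ as in \eqref{eq:lambda}.
\end{itemize}
If $\bar u\in L^1$ and $0\le\bar u\le\rho_0$, there is a solution with $u_0=\bar u$ such that $0\le u_t\le\rho_t$ and $\int u_t\dm\le\int\bar u\dm$ for all $t$.
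\end{lemma}

\begin{proof}
Let $Q=(0,T)\times X$. Let $\T$ be the vector space of functions $\varphi_t=\Phi(t,f_1,\dots,f_n)$ with $\varphi_T=0$, where $f_i\in\A$ and $\Phi$ is smooth on $[0,T]\times\R^n$ with $\Phi(t,0)=0$. Put $L\varphi=\partial_t\varphi+\bb(\varphi)\in L^1(Q)$. In both cases $\rho$ is a supersolution:
\begin{equation}\label{eq:super}
\int\rho_0\varphi_0\dm\le-\int_Q\rho\,L\varphi\qquad\text{for all nonnegative }\varphi\in\T .
\end{equation}
In case (b), this holds because $\frac d{dt}\int\rho_t\varphi_t\dm\ge\int\rho_tL\varphi_t\dm$ by \eqref{eq:lambda}. In case (a), the identity $\int(\rho_T\varphi_T-\rho_0\varphi_0)\dm=\int_Q\rho L\varphi$ follows from \eqref{eq:weak} when $\Phi$ is a polynomial with $\Phi(t,0)=0$. It extends to smooth $\Phi$ by $C^2$ approximation on compact sets, since the errors in $\varphi$ and $L\varphi$ are bounded by $o(1)\sum_i(|f_i|+|\bb||Df_i|)$.

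Let $M=\int\bar u\dm$, and define a sublinear functional on $L^1(Q)$ by
\[
\Theta(g)=\inf_\kappa\Bigl\{M\int_0^T\kappa\,dt+\int_Q\rho\,(g-\kappa)^+\Bigr\},
\]
where $\kappa=\kappa(t)\ge0$ ranges over the smooth functions on $[0,T]$. We claim that
\begin{equation}\label{eq:adj}
\int\bar u\varphi_0\dm\le\Theta(-L\varphi)\qquad\text{for all }\varphi\in\T .
\end{equation}
Given $\kappa$, put $k(t)=\int_t^T\kappa\,d\sigma$. Let $\eta$ be smooth, zero on $(-\infty,0]$, with $0\le\eta'\le1$. Then $\eta(\varphi-k)$ is a nonnegative element of $\T$, and
\[
-L\,\eta(\varphi-k)=\eta'(\varphi-k)\,(-L\varphi-\kappa)\le(-L\varphi-\kappa)^+ .
\]
Apply \eqref{eq:super} to $\eta(\varphi-k)$ and let $\eta(z)\uparrow z^+$. Since $0\le\bar u\le\rho_0$, we obtain
\[
\int\bar u\varphi_0\dm\le Mk(0)+\int\rho_0(\varphi_0-k(0))^+\dm\le Mk(0)+\int_Q\rho\,(-L\varphi-\kappa)^+,
\]
which proves \eqref{eq:adj}.

By \eqref{eq:adj} for $\pm\varphi$, the linear functional $-L\varphi\mapsto\int\bar u\varphi_0\dm$ is well defined on $L\T$. The Hahn--Banach theorem extends it to a linear functional on $L^1(Q)$ that is bounded above by $\Theta$. As $\Theta(g)\le\int_Q\rho g^+$, the extension is represented by a function $u$ with $0\le u\le\rho$. If $\mm(E)<\infty$, then $\Theta(\kappa\chi_E)\le M\int_0^T\kappa\,dt$ for every $\kappa$, so $\int u_t\dm\le M$ for a.e.\ $t$. By construction $u$ satisfies \eqref{eq:distr}. The representative in Remark~\ref{rem:rep} is the required solution, because the bounds extend to all $t$ by weak continuity.
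\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

By linearity we may assume $\bar u\ge0$. If $p=\infty$, apply Lemma~\ref{lem:barrier}(b) with $c=\|\bar u\|_\infty$. If $p<\infty$, apply it with $c=2^j$ to each $\bar u^j=\bar u\chi_{\{2^{j-1}<\bar u\le2^j\}}$, $j\in\mathbb Z$, and add the resulting solutions $v^j$. The sum $u$ satisfies $\int u_t\dm\le\int\bar u\dm$. Since $\sum_{i\le j}v^i\le K2^{j+1}$, telescoping gives $u^p\le p\sum_j(K2^{j+1})^{p-1}v^j$. Hence
\[
\int u_t^p\dm\le p\sum_j(K2^{j+1})^{p-1}\int\bar u^j\dm\le p(4K)^{p-1}\int\bar u^p\dm .
\]
Thus $u|\bb|\in L^1(Q)$, and \eqref{eq:weak} passes to the sum. For every $p$, the integrability of $u|\bb|$ also lets us take $f=f_n$ in \eqref{eq:weak} and let $n\to\infty$, which gives conservation of mass. \qed

\section{Uniqueness of solutions to the continuity equation}\label{sec:un}

Fix $1<s\le r<\infty$ and $q\in(1,\infty]$ with $q^{-1}+r^{-1}+s^{-1}=1$. We often use H\"older's inequality in the form
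\begin{equation}\label{eq:holder}
\int|c\,g\,f|\dm\le\|c\|_{L^q+L^\infty}\|g\|_{(r)}\|f\|_{(s)} .
\end{equation}

\begin{definition}[$L^p$-$\Gamma$ inequality]
This is the estimate $\|D\sfP_tf\|_p\le c_pt^{-1/2}\|f\|_p$ for all $f\in H_p$ and $t\in(0,1)$, with some constant $c_p$.
\end{definition}

\begin{definition}[Deformation]
Let $|\bb|,\dv\bb\in L^q+L^\infty$. For $U\in\V_r$ and $F\in\V_s$ with $\Delta U\in H_r$ and $\Delta F\in H_s$, set
\begin{equation}\label{eq:def}
\int D^{sym}\bb(U,F)\dm:=-\frac12\int\bigl[\bb(U)\Delta F+\bb(F)\Delta U-\Gamma(U,F)\dv\bb\bigr]\dm .
\end{equation}
We denote by $\|D^{sym}\bb\|_{r,s}$ the least $c\in[0,\infty]$ such that the modulus of \eqref{eq:def} is at most $c\|DU\|_r\|DF\|_s$ for all such $U$ and $F$.
\end{definition}

\begin{theorem}[Uniqueness]\label{thm:un}
Assume that, for $p\in\{r,s\}$, $\A$ is dense in $\V_p$ and the $L^p$-$\Gamma$ inequality holds. Assume also that
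\[
|\bb|,\ \dv\bb\in L^1_t(L^q_x+L^\infty_x),\qquad\|D^{sym}\bb_t\|_{r,s}\in L^1(0,T).
\]
Then, for each initial value, \eqref{eq:CE} has at most one solution in $L^\infty_t(L^r_x\cap L^2_x)$.
\end{theorem}

The assumptions of the theorem are in force in the rest of this section.

\subsection{The commutator lemma}

For $0<\eps\le1$ let $\J_\eps=(I-\eps\Delta)^{-1}=\int_0^\infty e^{-\sigma}\sfP_{\eps\sigma}\,d\sigma$, and let $p\in\{r,s\}$. The operators $\J_\eps$ are contractions of $H_p$ which tend strongly to the identity as $\eps\downarrow0$, and $\eps\Delta\J_\eps f=\J_\eps f-f\in H_p$ for $f\in H_p$. The $L^p$-$\Gamma$ and $L^2$-$\Gamma$ inequalities and contractivity give $\|D\sfP_tf\|_{(p)}\le C(1+t^{-1/2})\|f\|_{(p)}$ for all $t>0$. Integrating, we see that $\J_\eps$ maps $H_p$ to $\V_p$, with
\begin{equation}\label{eq:grad}
\sqrt\eps\,\|D\J_\eps f\|_{(p)}\le C\|f\|_{(p)} .
\end{equation}
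Apply this to the two terms of $\J_\eps u=\J_\eps(u-\J_\delta u)+\J_\delta\J_\eps u$, with $\delta=\sqrt\eps$. For $u\in H_r$ we get
\begin{equation}\label{eq:omega}
\omega_\eps(u):=\sqrt\eps\,\|D\J_\eps u\|_{(r)}\le C\|u-\J_{\sqrt\eps}u\|_{(r)}+C\eps^{1/4}\|u\|_{(r)}\longrightarrow0\qquad\text{as }\eps\downarrow0 .
\end{equation}

Now fix a time and drop it from the notation. We have
\begin{equation}\label{eq:ibp}
\int\bigl[U\bb(F)+F\bb(U)\bigr]\dm=-\int UF\dv\bb\dm\qquad\text{for }U\in\V_r,\ F\in\V_s .
\end{equation}
This follows from the Leibniz rule when $U,F\in\A$, and in general from density and \eqref{eq:holder}.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $u\in H_r$, $f\in H_s$, $U=\J_\eps u$ and $F=\J_\eps f$. Then
\[
\int\bigl[u\,\bb(F)+f\,\bb(U)\bigr]\dm=-\int UF\dv\bb\dm+R_\eps(u,f),
\]
where
\[
|R_\eps(u,f)|\le C\bigl(\|D^{sym}\bb\|_{r,s}+\|\dv\bb\|_{L^q+L^\infty}\bigr)\,\omega_\eps(u)\,\|f\|_{(s)} .
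\]
\end{lemma}

\begin{proof}
Substitute $u=U-\eps\Delta U$ and $f=F-\eps\Delta F$. By \eqref{eq:ibp} and \eqref{eq:def}, the identity holds with
\[
R_\eps(u,f)=2\eps\int D^{sym}\bb(U,F)\dm-\eps\int\Gamma(U,F)\dv\bb\dm .
\]
It remains to note that $\eps\|DU\|_{(r)}\|DF\|_{(s)}\le C\omega_\eps(u)\|f\|_{(s)}$ by \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:un}}

Let $u$ be a solution, bounded in $H_r$, with $u_0=0$. We must show that $u=0$. Fix an odd integer $N\ge r/s$ and put
\[
h(z)=\frac{z^N}{(1+z^2)^{N/2}},\qquad\beta(z)=zh(z)\ge0 .
\]
Since $zh'(z)=Nh(z)/(1+z^2)$, we have
\begin{gather}
|h(z)|+|\beta'(z)|\le C\min\{|z|,|z|^{r/s}\},\qquad|h'(z)|\le N\min\{1,|z|^{r/s-1}\},\label{eq:h}\\
0\le\ell(z):=z\beta'(z)-\beta(z)=\frac{N\beta(z)}{1+z^2}\le N\min\{1,\beta(z)\}.\label{eq:ell}
\end{gather}
By \eqref{eq:h}, the maps $v\mapsto h(v)$ and $v\mapsto\beta'(v)$ are continuous from $H_r$ to $H_s$, and bounded on bounded sets. By \eqref{eq:h} and H\"older's inequality, $h(U)\in\V_s$ whenever $U\in\V_r$. So \eqref{eq:ibp} with $F=h(U)$ and the chain rule give
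\begin{equation}\label{eq:beta}
\int\beta'(U)\,\bb_t(U)\dm=-\int\beta(U)\dv\bb_t\dm\qquad\text{for }U\in\V_r .
\end{equation}

Let $U_t=\J_\eps u_t$. By density and \eqref{eq:holder}, \eqref{eq:weak} holds for all test functions in $\V_s$, in particular for $\J_\eps f$ with $f\in H_s$. As $\J_\eps$ is self-adjoint, this says that $U_t=\int_0^tG_\sigma\,d\sigma$, where $G\in L^1(0,T;H_s^*)$ is defined by
\[
\int G_\sigma f\dm=\int u_\sigma\,\bb_\sigma(\J_\eps f)\dm,\qquad f\in H_s .
\]
Here $H_s^*=L^{s'}+L^2$ is separable and reflexive, so $G$ is strongly measurable and can be viewed as a function on $(0,T)\times X$. For a.e.\ $x$, the one-dimensional chain rule gives $\beta(U_t)=\int_0^t\beta'(U_\sigma)G_\sigma\,d\sigma$. Integrate in $x$, which is legitimate because $\beta'(U_\sigma)$ is bounded in $H_s$. Then use Lemma~\ref{lem:comm} with $f=\beta'(U_\sigma)$, and \eqref{eq:beta}:
\[
\int\beta(U_t)\dm=\int_0^t\Bigl\{\int\bigl[\beta(U_\sigma)-U_\sigma\J_\eps\beta'(U_\sigma)\bigr]\dv\bb_\sigma\dm+R_\eps\bigl(u_\sigma,\beta'(U_\sigma)\bigr)\Bigr\}\,d\sigma .
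\]

Let $\eps\downarrow0$. For each $\sigma$ we have $U_\sigma\to u_\sigma$ in $H_r$, and hence $h(U_\sigma)\to h(u_\sigma)$ and $\J_\eps\beta'(U_\sigma)\to\beta'(u_\sigma)$ in $H_s$. Also $R_\eps\to0$ for a.e.\ $\sigma$, by \eqref{eq:omega}. The expression in braces is bounded by a constant times $\|D^{sym}\bb_\sigma\|_{r,s}+\|\dv\bb_\sigma\|_{L^q+L^\infty}$. So \eqref{eq:holder} and dominated convergence give
\[
y(t):=\int\beta(u_t)\dm=-\int_0^t\!\int\ell(u_\sigma)\dv\bb_\sigma\dm\,d\sigma .
\]
By \eqref{eq:ell}, the $L^1$ and $L^{q'}$ norms of $\ell(u_\sigma)$ are both at most $N(1+y(\sigma))$. Since $y$ is bounded, Gronwall's lemma yields
\[
\int\beta(u_t)\dm\le\exp\Bigl(N\int_0^T\|\dv\bb_\sigma\|_{L^q+L^\infty}\,d\sigma\Bigr).
\]
The right-hand side does not depend on $u$, so the same bound holds for the solutions $nu$, $n\in\mathbb N$. Since $\beta(z)\to\infty$ as $|z|\to\infty$, Fatou's lemma gives $u_t=0$. \qed

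\section{Regular Lagrangian flows}\label{sec:flow}

To speak of trajectories we must link $\A$ to the topology. We assume that there is a countable set $\A^*\subset\A$ of continuous functions with $|Df|\le1$, spanning a dense subspace of $\V$, such that
\begin{equation}\label{eq:star}
\text{every Cauchy sequence for }\ d(x,y):=\sup_{f\in\A^*}|f(x)-f(y)|\ \text{ converges in }\tau .
\end{equation}
This is weaker than the assumption in \cite[\S7]{AT}, which asks that $(x_n)$ converge as soon as $(f(x_n))$ converges for each $f\in\A^*$. Applying \eqref{eq:star} to $x_1,x,x_2,x,\dots$, we see that $d$ separates points and that $d$-convergence implies $\tau$-convergence. Since $d$ is $\tau$-lower semicontinuous, it is a complete extended distance.

\begin{definition}[Regular flows]
A regular flow of $\bb$ is a Borel map $(t,x)\mapsto\XX_t(x)$ from $[0,T]\times X$ to $X$ such that:
\begin{itemize}
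\item[(i)] for every $x$, the curve $t\mapsto\XX_t(x)$ is continuous and starts at $x$;
\item[(ii)] for each $f\in\A$ and $\mm$-a.e.\ $x$, the function $t\mapsto f(\XX_t(x))$ belongs to $W^{1,1}(0,T)$ and has derivative $\bb_t(f)(\XX_t(x))$;
\item[(iii)] $(\XX_t)_\#\mm\le C\mm$ for all $t$, with some constant $C$.
\end{itemize}
Two flows are identified if their trajectories coincide for $\mm$-a.e.\ $x$.
\end{definition}

\begin{theorem}[From the equation to the flow]\label{thm:flow}
Assume \eqref{eq:basic} and \eqref{eq:star}. Suppose that every nonnegative $\bar u\in L^1\cap L^\infty$ starts exactly one nonnegative solution $S_t\bar u$ in $L^\infty_t(L^1_x\cap L^\infty_x)$, and that for some constant $K$
\[
\|S_t\bar u\|_\infty\le K\|\bar u\|_\infty,\qquad\int S_t\bar u\dm=\int\bar u\dm .
\]
Then $\bb$ has a unique regular flow $\XX$, and $(\XX_t)_\#(\bar u\mm)=(S_t\bar u)\mm$.
\end{theorem}

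Theorem~\ref{thm:ex} with $p=\infty$ and Theorem~\ref{thm:un} supply the hypotheses on $S_t$, because $L^q+L^\infty\subset L^1+L^\infty$ and $L^1\cap L^\infty\subset H_r$. We thus obtain the main result.

\begin{theorem}[Flows of Sobolev derivations]\label{thm:main}
Under the assumptions of Theorem~\ref{thm:un}, suppose that $\dv\bb^-\in L^1_t(L^\infty_x)$ and that \eqref{eq:cutoff} and \eqref{eq:star} hold. Then $\bb$ has a unique regular flow $\XX$. For each $\bar u\in L^1\cap L^\infty$, the only solution of \eqref{eq:CE} in $L^\infty_t(L^1_x\cap L^\infty_x)$ starting from $\bar u$ is given by $u_t\mm=(\XX_t)_\#(\bar u\mm)$.
\end{theorem}

\begin{remark}[Conservation of mass]\label{rem:mass}
This hypothesis is not listed in \cite[Theorem~8.3]{AT}, but the proof there uses it, when $u_t\mm$ is treated as a probability measure. It follows from \eqref{eq:cutoff} and cannot be omitted. For example, take $X=\R/\mathbb Z$, $\V=H^1_0(0,1)$, and $\bb=x\,\partial_x$ on $(0,1)$. The unique bounded solution $u_t(x)=e^{-t}\bar u(e^{-t}x)$ loses mass, so there is no regular flow, by Step~4 below.
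\end{remark}

We use Sikorski's theorem \cite[Theorem~15.9]{K} in the following form. A map from the Borel sets of $X$ to the Borel sets modulo $\mm$-null sets which preserves complements and countable unions equals $A\mapsto Y^{-1}(A)$ for some Borel map $Y:X\to X$.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By uniqueness, $S_t$ is additive and positively homogeneous, so it extends to a positive linear contraction of $L^1$. Its adjoint $S_t^*$ on $L^\infty$ is positive and weakly-$*$ continuous, and $S_t^*1=1$. Fix a strictly positive $w\in L^1\cap L^\infty$, and let $\rho_t=S_tw$ and $\nu=w\mm$.

\smallskip\noindent{\it Step 1: $S_t$ is induced by a map.}
Fix $t$ and a Borel set $A$. The function $\sigma\mapsto\rho_{t-\sigma}$ solves the equation on $[0,t]$ for the derivations $-\bb_{t-\sigma}$. We may therefore apply Lemma~\ref{lem:barrier}(a) to the datum $\chi_A\rho_t$ both backward and forward from time $t$. This gives a solution $v$ on $[0,T]$ with
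\[
0\le v\le\rho,\qquad v_t=\chi_A\rho_t .
\]
By uniqueness, $v_t=S_tv_0$. Hence $a:=S_t^*\chi_A$, which takes values in $[0,1]$, satisfies
\[
\int v_0(1-a)\dm=\int_{X\setminus A}v_t\dm=0,\qquad\int(w-v_0)\,a\dm=\int_A(\rho_t-v_t)\dm=0 .
\]
Both integrands are nonnegative. So $w=v_0=0$ a.e.\ on $\{0<a<1\}$, and this set is null.

Thus $S_t^*$ maps characteristic functions to characteristic functions. The induced map on sets preserves complements and countable disjoint unions, and sends disjoint sets to disjoint sets. It therefore preserves all countable unions. Sikorski's theorem gives a Borel map $Y_t$ with $S_t^*\chi_A=\chi_A\circ Y_t$ for all $A$, that is,
\begin{equation}\label{eq:push}
(Y_t)_\#(\bar u\mm)=(S_t\bar u)\mm\qquad\text{for all }\bar u\in L^1 .
\end{equation}
Letting $\bar u\uparrow1$ we get $(Y_t)_\#\mm\le K\mm$. Moreover $Y_0(x)=x$ a.e.

\smallskip\noindent{\it Step 2: continuous trajectories.}
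For bounded Borel $\theta\ge0$, the quantity
\[
\int\theta\,|\bb_t|\circ Y_t\,d\nu=\int|\bb_t|\,S_t(\theta w)\dm
\]
is measurable and integrable in $t$, by \eqref{eq:basic}. By Pettis' theorem, $t\mapsto|\bb_t|\circ Y_t$ belongs to $L^1(0,T;L^1(\nu))$, so it is represented by a Borel function $g_t(x)\ge0$. For $f\in\A^*$ and $t'<t$, \eqref{eq:weak} and \eqref{eq:push} with $\bar u=\theta w$ give
\[
\Bigl|\int\theta\,(f\circ Y_t-f\circ Y_{t'})\,d\nu\Bigr|\le\int\theta\int_{t'}^tg_\sigma\,d\sigma\,d\nu .
\]
Since $\theta$ is arbitrary and $\A^*$ is countable,
\begin{equation}\label{eq:speed}
d\bigl(Y_t(x),Y_{t'}(x)\bigr)\le\int_{t'}^tg_\sigma(x)\,d\sigma\qquad\text{for $\mm$-a.e.\ }x .
\end{equation}
Outside one Borel null set, $Y_0(x)=x$, $g_\cdot(x)$ is integrable, and \eqref{eq:speed} holds for all rational $t'<t$. For such $x$ the map $t\mapsto Y_t(x)$ is uniformly $d$-continuous on the rationals. By completeness it extends to a $d$-continuous, hence $\tau$-continuous, curve $t\mapsto\XX_t(x)$. On the null set we put $\XX_t(x)=x$.

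The map $\XX$ is Borel in $x$ and continuous in $t$, hence jointly Borel. For each $t$, \eqref{eq:speed} with rational $t'\to t$ (or $Y_0=\XX_0$, if $t=0$) shows that $\XX_t=Y_t$ a.e. This proves (i), (iii) and the formula for $S_t$.

\smallskip\noindent{\it Step 3: the differential equation.}
For $f\in\A$, equation \eqref{eq:weak} with $\bar u=\theta w$ now reads
\[
\int\theta\,\Bigl[f\circ\XX_t-f-\int_0^t\bb_\sigma(f)\circ\XX_\sigma\,d\sigma\Bigr]\,d\nu=0 .
\]
So for each $t$ the bracket vanishes a.e.\ in $X$. By Fubini's theorem, for a.e.\ $x$ it vanishes for a.e.\ $t$, which gives (ii).

\smallskip\noindent{\it Step 4: uniqueness.}
Let $\ZZ$ be any regular flow and let $\bar u\in L^1\cap L^\infty$ be nonnegative. By (iii), $(\ZZ_t)_\#(\bar u\mm)=u_t\mm$ with $u_t\ge0$ bounded in $L^1\cap L^\infty$. By (i), $t\mapsto\int fu_t\dm$ is continuous for $f\in\A^*$, and hence by density for all $f\in L^2$. By (ii), for $f\in\A$ its distributional derivative is $\int u_t\bb_t(f)\dm$. So $u$ is a solution, and $u_t=S_t\bar u$. Therefore
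\[
\int f(\ZZ_t)\,\bar u\dm=\int f\,S_t\bar u\dm=\int f(\XX_t)\,\bar u\dm\qquad\text{for all }f\in\A^* .
\]
As $\bar u$ is arbitrary and $\A^*$ is countable and separates points, $\ZZ_t=\XX_t$ a.e.\ for each $t$. Taking $t$ rational and using (i), we conclude that the trajectories coincide for a.e.\ $x$.
\end{proof}

\end{document}
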